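\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,booktabs}
\usepackage[colorlinks=true]{hyperref}
\setlist[enumerate,1]{label=\textup{(\roman*)},leftmargin=2em}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setup}{Setup}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cI}{\mathcal I}
\newcommand{\cT}{\mathcal T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cU}{\mathcal U}
\newcommand{\cB}{\mathcal B}
\newcommand{\id}{\mathrm{id}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dd}{\,\mathrm d}
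\newcommand{\eps}{\varepsilon}

\title{\bfseries Complete Loss of Phase Mixing for\\Smooth Perturbations of Steady Flows\\via Multiscale Islands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a divergence-free velocity, arbitrarily close to Couette flow in the $C^\infty$ topology uniformly in time, for which every $L^2$ solution of the transport equation has a precompact orbit. This answers a question of Elgindi, who asked whether phase mixing survives perturbations that are small in $H^1$ or in a stronger norm. No $C^k$ norm is strong enough. The same result holds near every smooth steady Hamiltonian flow on a compact surface.

For our velocity, time-periodic solutions are dense among all solutions, and the flow maps are precompact as well. In a second example near Couette flow, the perturbation tends to zero and every solution converges strongly.

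The proof fills the domain with nested periodic islands. The main difficulty is that thin islands, when created one at a time, require large derivatives of the velocity. We create many at once by weak and infrequent kicks modeled on an integrable map of Suris, and we remove the resulting chaotic layers by further smooth kicks.

Elgindi's question is motivated by \v Sver\'ak's conjecture for the two-dimensional Euler equations. That conjecture remains open. Our results show that it cannot be deduced from closeness of the velocity to a steady flow alone.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Let $M$ be a compact oriented surface, possibly with boundary, with a smooth area form. We study the transport equation
\begin{equation}\label{eq:transport}
 \partial_tf+u\cdot\nabla f=0,\qquad f|_{t=0}=f_0\in L^2(M),
\end{equation}
where $u(t,x)$ is smooth, divergence-free, and tangent to $\partial M$. If $X_t$ is the flow of $u$, then $f(t)=f_0\circ X_t^{-1}$, so the $L^2$ norm is conserved. The orbit $\{f(t):t\in\R\}$ fails to be precompact in $L^2$ exactly when a fixed part of this norm reaches arbitrarily small scales. The model case is Couette flow,
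\begin{equation}\label{eq:couette}
 M=\T\times[0,1],\qquad \T=\R/2\pi\mathbb Z,\qquad u_*(x)=(x_2,0).
\end{equation}

\subsection{Phase mixing by steady flows}

For Couette flow, $f(t,x)=f_0(x_1-tx_2,x_2)$ converges weakly to the horizontal average of $f_0$. Only steady solutions have precompact orbits. The same mechanism, called phase mixing, acts in every steady planar flow whose streamlines have varying periods. Quantitative results are given in \cite{BCM24,HLZ26}. Phase mixing also underlies the nonlinear inviscid damping theorem of Bedrossian and Masmoudi \cite{BM15}.

\subsection{The stability question}

\v Sver\'ak conjectured that a generic bounded vorticity has a non-precompact orbit under the two-dimensional Euler equations; see \cite[Section~4]{Elg25}. The velocity of an Euler solution near a Lyapunov stable steady state remains close to that state for all time, but little else is known about it. One would therefore like to deduce mixing from closeness alone.

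Drivas, Elgindi, and Jeong \cite{DEJ24} studied the persistence of differential winding under time-dependent perturbations and applied it to the growth of vorticity gradients. Alazard and Said \cite{AS26} proved generic loss of smoothness in infinite time. Growth of derivatives, however, is compatible with precompactness in $L^2$.

Elgindi \cite[Section~4.3]{Elg25} posed the following question. Suppose that $\|u(t)-u_*\|_{H^1}<\eps$ for all $t\in\R$, where $u_*$ is Couette flow and $\eps$ is as small as we like. Can all $L^2$ solutions of \eqref{eq:transport} have precompact orbits? He notes that a negative answer, in $H^1$ or even in a stronger norm, could be a major step toward \v Sver\'ak's conjecture.

\subsection{Time-periodic perturbations}

KAM theory gives evidence for a negative answer in strong norms. Fix a period, and let $u-u_*$ have this period and be sufficiently small in $C^k$ for a large $k$. Then most invariant circles persist and form a Whitney-smooth family with varying rotation number \cite{Pos82}. Scalars supported on these circles undergo phase mixing. Invariant circles can be destroyed in low regularity, as shown by Takens \cite{Tak71} and Herman \cite{Her83}. Destroying them does not by itself give precompactness, since chaotic motion also mixes.

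\subsection{Main results}

We answer Elgindi's question affirmatively in every $C^k$ norm. In the first two theorems, $u_*$ is the Hamiltonian field of an arbitrary smooth stream function on $M$ that is locally constant on $\partial M$. The second theorem describes the particle motion behind the first.

\begin{theorem}[Complete loss of phase mixing]\label{thm:main}
For every $k\in\mathbb N$ and $\eps>0$, there is a smooth divergence-free velocity $u$, equal to $u_*$ on $\partial M$, such that
\begin{equation}\label{eq:small}
 \|u-u_*\|_{C^k(\R\times M)}\leq\eps
\end{equation}
and the following hold.
\begin{enumerate}
\item Every solution of \eqref{eq:transport} is a limit in $L^\infty(\R;L^2(M))$ of time-periodic solutions. In particular, its orbit is precompact in $L^2(M)$.
\item The family $\{X_t:t\in\R\}$ is precompact for convergence in measure.
\end{enumerate}
\end{theorem}

\begin{theorem}[Periodic cells]\label{thm:cells}
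The velocity in Theorem~\ref{thm:main} can be chosen as a limit of time-periodic velocities, uniformly on $\R\times M$ with all derivatives, and with the following property. For every $\eta>0$, there are $T>0$ and finitely many disjoint measurable sets $D_i$ such that
\[
 \Big|M\setminus\bigcup_iD_i\Big|\leq\eta,\qquad
 \diam X_t(D_i)\leq\eta,\qquad X_{t+T}(D_i)=X_t(D_i)
\]
for all $t\in\R$, where the last equality holds up to null sets.
\end{theorem}

If only precompactness of the scalars is required, the perturbation may even decay. This result has a separate, short proof.

\begin{theorem}[A decaying perturbation]\label{thm:decay}
Let $M$ and $u_*$ be given by \eqref{eq:couette}. For every $k\in\mathbb N$ and $\eps>0$, there is a smooth divergence-free $u$, equal to $u_*$ on $\partial M$, that satisfies \eqref{eq:small} and has the following properties. As $t\to\pm\infty$, the velocity $u(t)$ converges to $u_*$ in $C^\infty(M)$, and every solution of \eqref{eq:transport} converges strongly in $L^2(M)$ to a function of $x_2$.
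\end{theorem}

\begin{remark}[Decay and the flow maps]\label{rem:decay}
A decaying perturbation of Couette flow never satisfies Theorem~\ref{thm:main}\textup{(ii)}. Suppose that $X_{t_n}\to(g_1,g_2)$ in measure with $t_n\to\infty$. Then $X_{t_n+s}\to(g_1+sg_2,g_2)$ for every $s$. Since $g_2$ is uniformly distributed, $e^{i(g_1+sg_2)}$ tends weakly to zero as $s\to\infty$. These limits therefore do not lie in a compact set.
\end{remark}

\begin{remark}[Relation to the Euler equations]
Let $\omega_0$ be a bounded vorticity that is injective outside a null set. Lipschitz functions of $\omega_0$ are dense in $L^2$. Hence its Euler orbit is precompact if and only if every scalar transported by its velocity has a precompact orbit. Elgindi's question is thus the kinematic form of \v Sver\'ak's conjecture. We do not claim that our velocities solve the Euler equations.
\end{remark}

Table~\ref{tab:comparison} summarizes the role of the time dependence.

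\begin{table}[ht]
\centering\small
\caption{Precompactness for $C^\infty$-small perturbations of Couette flow.}
\label{tab:comparison}
\begin{tabular}{@{}llll@{}}
\toprule
Time dependence & All scalar orbits & Flow maps & Reference\\
\midrule
Prescribed period & Impossible & Impossible & KAM theory \cite{Pos82}\\
Decaying & Possible & Impossible & Theorem~\ref{thm:decay}, Remark~\ref{rem:decay}\\
Limit of periodic fields & Possible & Possible & Theorems~\ref{thm:main} and~\ref{thm:cells}\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Idea of the construction}\label{sec:idea}

We use successive time-periodic approximations, in the spirit of Anosov and Katok \cite{AK70}. At each stage, the nonperiodic particles fill annuli on which the motion is a shear. We perturb each shear so that a definite fraction of its annulus is trapped in small periodic islands. The new flow must again decompose into shears, so that the step can be repeated. A chaotic region of positive area would end the iteration.

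A traveling wave confined to a strip of width $h$ traps a fixed fraction of that strip if its stream function has size $h^2$. Its velocity has size $h^{1-k}$ in $C^k$, which is large for $k\geq2$. We instead apply one smooth kick of size $h$ in each time interval of length $2/h$. The kick has no fine structure, but it resonates with about $1/h$ streamlines and opens an island on each. With a suitable profile, the rescaled period map is $O(h)$-close to an integrable map discovered by Suris \cite{Sur89}.

The $O(h)$ error oscillates at scale $h$, so it cannot be canceled directly at a small cost in $C^k$. We treat it in two ways.

Near the separatrices, such an error generally causes splitting \cite{LM00}. An error mode $e^{i(ax+l\Omega(I)/h)}$, carried by the shear $\dot x=\Omega(I)$, loses its fine structure at time $l/(ah)$. This is the Orr mechanism \cite{Orr07}, and it allows us to cancel the mode by a smooth kick when $|l|<|a|/2$. Interpolation along the separatrices leaves only finitely many other modes, which we absorb by changing the integrable map. Restoring broken separatrices by shears is also a step in the work of Berger and Turaev \cite{BT19}. Here we need to restore a whole layer of invariant curves, uniformly as the islands shrink to zero.

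Away from the separatrices, we do not cancel the error. A resonant normal form shows that it only creates further integrable islands, up to a remainder $O(h^N)$. This remainder is small enough to be canceled directly.

\subsection{Notation}

On a cylinder with coordinates $(x,p)$, we write $V_H=(H_p,-H_x)$ and denote its flow by $\phi_H^t$. Area-preserving maps are smooth and preserve orientation. For functions depending on a small parameter $h$, the notation $A=O_r(\epsilon)$ means $\|A\|_{C^r}\lesssim\epsilon$, and $A=O(\epsilon)$ means that this holds for every $r$. If $A$ depends on the parameter $\sigma$ introduced below, derivatives in $\sigma$ are included. Implicit constants never depend on $h$. We fix a smooth cutoff $\chi$, supported in $(-2,2)$ and equal to one on $[-1,1]$.

\section{Integrable maps and approximate first integrals}\label{sec:maps}

This section defines the class of maps used in the iteration. Its main result, Proposition~\ref{prop:closing}, turns an approximate first integral without critical points into exact integrability.

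\subsection{Integrable maps}

Let $g$ be an area-preserving diffeomorphism of a surface of finite area. An \emph{annulus of $g$} is an open set $B=\Phi(\T\times\cI)$, with $\cI$ an open interval and $\Phi$ an area-preserving diffeomorphism, such that
\[
 g^n\circ\Phi(x,I)=\Phi(x+\alpha(I),I)
\]
for some $n\geq1$ and some smooth $\alpha$. We call $g$ \emph{integrable} if it has a countable family of disjoint annuli outside which almost every point is periodic. Such a family is a \emph{decomposition}. Integrability is preserved by conjugation, by passing between $g$ and its iterates, and by lifting to finite covers.

\begin{lemma}[Autonomous flows]\label{lem:autonomous}
If $H$ is smooth on a compact surface and locally constant on its boundary, then each map $\phi_H^T$ is integrable.
\end{lemma}

\begin{proof}
Critical points of $H$ are fixed. Near any other point $H$ is a coordinate, so by Sard's theorem the regular points on critical levels form a null set. The remaining interior points lie on nonconstant closed orbits. The union of such interior orbits is open, and its components are annuli with action--angle coordinates.
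\end{proof}

\subsection{Generating functions}\label{sec:generating}

We recall some standard facts; see \cite[Chapter~9]{Arn89}. An exact area-preserving map of a strip that is $C^1$-close to the identity has the form $\cT_W$, where $(x',p')=\cT_W(x,p)$ is defined by
\[
 x'=x+W_p(x,p'),\qquad p'=p-W_x(x,p').
\]
The norms $\|\nabla W\|_{C^r}$ and $\|\cT_W-\id\|_{C^r}$ are comparable when either is small. Compositions of Hamiltonian flows are exact. The first two facts below follow from Taylor's formula, with $i\geq1$.
\begin{enumerate}
\item If $W=O(h)$ and $A=O(h^i)$, then $\cT_W\circ\cT_A$ and $\cT_A^{-1}\circ\cT_W$ have generating functions $W+A+O(h^{i+1})$ and $W-A+O(h^{i+1})$.
\item If $\int\|A(t)\|_{C^r}\dd t\lesssim h^i$ for every $r$, then the flow of the Hamiltonian $A(t)$ has generating function $\int A(t)\dd t+O(h^{2i})$.
\item Let $\Psi$ be area-preserving, equal to the identity outside a horizontal band, and $C^{r+1}$-close to the identity. Then $\Psi$ is the time-one map of a divergence-free field supported in that band and compactly supported in $0<t<1$. The $C^r$ norm of this field is $\lesssim\|\Psi-\id\|_{C^{r+1}}$.
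\end{enumerate}
For (iii), write $\Psi=\cT_W$ and reparametrize the path $\cT_{sW}$, $0\leq s\leq1$.

\subsection{A resonant normal form}

The next lemma uses resonant averaging with smooth cutoffs, as in \cite{BKZ16}. We include the proof because we need an exactly integrable map and a remainder of arbitrary order.

\begin{lemma}[Normal form]\label{lem:normal}
Let $k,N\geq1$ and $r=7N+k+5$. Let $\gamma>0$ be sufficiently small in terms of $k$ and $N$. On $\T\times\cI$, with $\cI$ compact, consider a smooth Hamiltonian $H_0(J)+R(t,\varphi,J)$ of period $2\pi$ in $t$. Suppose that $V_R=0$ near the boundary and
\[
 \|H_0''\|_{C^r}\leq\gamma,\qquad \|R\|_{C^r}\leq\gamma^2.
\]
If $g$ is its period map, there is an integrable map $g'$, equal to $g$ near the boundary, with $\|g^{-1}\circ g'-\id\|_{C^k}\leq\gamma^N$.
\end{lemma}

\begin{proof}
Write $\alpha=H_0'$, $L=\gamma^{-1/3}$, and $r_i=r-4i$. We make $N$ time-periodic changes of variables, each equal to the identity near the boundary. After $i$ changes the Hamiltonian will be $H_0+Z+R_i+R_*$, with
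\[
 \|Z\|_{C^{r_i}}\lesssim\gamma^2,\qquad
 \|R_i\|_{C^{r_i}}\lesssim\gamma^{2+i},\qquad
 \|R_*\|_{C^{k+2}}\lesssim\gamma^{N+2}.
\]
Initially $Z=R_*=0$.

\emph{One step.} Expand $R_i=\sum\widehat R_{l,n}(J)e^{i(l\varphi+nt)}$. The terms with $|l|>L$ have total $C^{k+2}$ norm $\lesssim\gamma^2L^{k+5-r_i}\leq\gamma^{N+2}$, and we add them to $R_*$. Split the other terms into
\[
 R^{\rm res}=\widehat R_{0,0}+\sum_{0<|l|\leq L}\sum_n
 \chi\Big(\frac{\alpha+n/l}\gamma\Big)\widehat R_{l,n}e^{i(l\varphi+nt)}
\]
and the remainder $R^{\rm non}$. Dividing each coefficient of $R^{\rm non}$ by $i(l\alpha+n)$ gives a solution of $(\partial_t+\alpha\partial_\varphi)S=R^{\rm non}$. The divisors have modulus at least $\gamma$, and the derivatives of $\alpha/\gamma$ are bounded. Therefore
\[
 \|R^{\rm res}\|_{C^{r_i-3}}+\|R^{\rm non}\|_{C^{r_i-3}}
 +\gamma\|S\|_{C^{r_i-3}}\lesssim\gamma^{2+i}.
\]
Let $\Phi^s$ be the flow of $S(t,\cdot)$ with $t$ frozen, and put $Z'=Z+R^{\rm res}$. Changing variables by $\Phi^1$ gives the Hamiltonian $H_0+Z'+R_{i+1}+R_*\circ\Phi^1$, where
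\[
 R_{i+1}=Z'\circ\Phi^1-Z'+\int_0^1
 \big(R^{\rm non}\circ\Phi^1-R^{\rm non}\circ\Phi^s\big)\dd s.
\]
Its $C^{r_i-4}$ norm is $\lesssim\gamma^2\gamma^{1+i}$, as required.

\emph{Conclusion.} After $N$ steps, the period map differs from that of $H_0+Z$ by $O_k(\gamma^{N+2})$. Let $g'$ be the period map of $H_0+Z$, written in the original variables. It remains to check that it is integrable.

Distinct fractions $\rho$ with denominators at most $L$ differ by at least $L^{-2}\gg\gamma$. Hence the sets $\{|\alpha-\rho|<3\gamma\}$ are disjoint. The function $Z$ depends on $(t,\varphi)$ only over compact subsets of finitely many of their components. Over each such component it is a function of $(\varphi-\rho t,J)$. The motion is then autonomous in a rotating frame, and Lemma~\ref{lem:autonomous} applies to an iterate of the period map. Over the remaining intervals the motion is a shear.
\end{proof}

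\subsection{An annulus with an approximate first integral}

\begin{setup}[A regular annulus]\label{setup:annulus}
Let $0<\tau<1$, and let $B\subset\T\times\R$ be a smooth compact annulus of bounded height, possibly contractible in the cylinder. The function $E$ satisfies $E=O(1)$ within unit distance of $B$. It is constant on each boundary circle, and $|\nabla E|\gtrsim\tau$ on $B$.
\end{setup}

\begin{lemma}[Action--angle bounds]\label{lem:action}
Under Setup~\ref{setup:annulus} (a regular annulus), there are an area-preserving diffeomorphism $\Phi:\T\times[0,J_*]\to B$ and a function $\mathcal J$ such that $\mathcal J(E\circ\Phi(\varphi,J))=J$. The derivatives of $\Phi$, $\Phi^{-1}$, and $\mathcal J$ up to order $r$ are $\lesssim\tau^{-n}$, where $n$ depends only on $r$.
\end{lemma}

\begin{proof}
The level sets of $E$ in $B$ are circles. In a ball of radius $c\tau$ centered on such a circle, the level set is a graph. Covering by these balls shows that the length of the circle lies between $c\tau$ and $C\tau^{-1}$. Its period $T(e)$ under $V=V_E$ thus satisfies $\tau\lesssim T(e)\lesssim\tau^{-2}$.

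Let $Z=\nabla E/|\nabla E|^2$. The bracket $[V,Z]$ annihilates $E$, so it equals $aV$, where $a$ and its derivatives are bounded by powers of $\tau^{-1}$. Take an integral curve $\zeta(e)$ of $Z$ with $E(\zeta(e))=e$, and set $\Gamma(t,e)=\phi_E^t(\zeta(e))$. The variational equation gives
\[
 \partial_t\Gamma=V\circ\Gamma,\qquad
 \partial_e\Gamma=Z\circ\Gamma-\Big(\int_0^ta(\Gamma(s,e))\dd s\Big)V\circ\Gamma.
\]
Differentiating $\Gamma(T(e),e)=\zeta(e)$ gives $T'(e)=\int_0^{T(e)}a(\Gamma(s,e))\dd s$. By induction, every derivative of $T$, and of $\Gamma$ for $0\leq t\leq T(e)$, is bounded by a power of $\tau^{-1}$ that depends only on its order. The Jacobian of $\Gamma$ is one. Take $\varphi=2\pi t/T(e)$ and $\mathcal J'=T/2\pi$.
\end{proof}

\begin{proposition}[Restoring integrability on an annulus]\label{prop:closing}
For all $k,N\geq1$, there are $r\geq k$ and $0<b<1/10$ with the following property. Under Setup~\ref{setup:annulus} (a regular annulus) with $\tau=h^b$, let $g$ be an area-preserving diffeomorphism of $B$ such that
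\[
 \nabla g=O_r(1),\qquad E\circ g-E=O_r(h),\qquad E\circ g=E\ \text{ near }\partial B.
\]
For small $h$, there is an integrable diffeomorphism $g'$ of $B$, equal to $g$ near $\partial B$, with $g^{-1}\circ g'-\id=O_k(h^N)$.
\end{proposition}

\begin{proof}
Put $N'=10(N+k+1)$, $r'=7N'+k+5$, and $r=r'+3$. Below, $n$ denotes exponents that depend only on $r$.

Write $\Phi^{-1}\circ g\circ\Phi=(\varphi+a_1,J+a_2)$. By Lemma~\ref{lem:action}, $a_2=O_r(h\tau^{-n})$ and $\nabla a_1=O_{r-1}(\tau^{-n})$. Area preservation reads
\[
 (1+\partial_\varphi a_1)(1+\partial_Ja_2)-\partial_Ja_1\,\partial_\varphi a_2=1.
\]
Hence $\partial_\varphi a_1=O_{r-1}(h\tau^{-n})$, and $\partial_\varphi a_1=0$ near the boundary. In particular, $a_1$ has a real-valued lift, which we choose in $[0,2\pi]$ at one point.

Define $H_0$ by requiring $2\pi H_0'$ to be the average of $a_1$ in $\varphi$. Then
\[
 \Phi^{-1}\circ g\circ\Phi=\phi_{H_0}^{2\pi}\circ\Psi,\qquad
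 \Psi-\id=O_{r-1}(h\tau^{-n}),
\]
and $\Psi=\id$ near the boundary. Join the identity to $\Psi$ by an isotopy $\Psi_t$, $0\leq t\leq2\pi$, as in Subsection~\ref{sec:generating}(iii). The path $\phi_{H_0}^t\circ\Psi_t$ has a Hamiltonian $H_0+R$, where $R=O_{r'}(h\tau^{-n})$ extends periodically in time. Choose $b$ so that $bn\leq1/20$ for all the exponents above. For small $h$,
\[
 \|H_0''\|_{C^{r'}}\leq h^{-1/10},\qquad \|R\|_{C^{r'}}\leq h^{9/10}.
\]

Now substitute $J=h^{1/5}\widetilde J$ and divide the Hamiltonian by $h^{1/5}$. Lemma~\ref{lem:normal} applies with $\gamma=h^{1/10}$ and with $N'$ in place of $N$. The rescaled chart and its inverse have derivatives bounded by $h^{-1}$ up to order $k+1$. Returning to $B$ therefore gives an error $O_k(h^{-k-1}\gamma^{N'})=O_k(h^N)$.
\end{proof}

\section{The discrete pendulum}\label{sec:pendulum}

We now introduce the model map of Subsection~\ref{sec:idea} and solve the linearized correction problem near its separatrices.

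\subsection{The first integral and an interpolating Hamiltonian}

For small $\nu\geq0$, define
\[
 G_\nu(x)=2\int_0^x\arg(1+\nu e^{is})\dd s,\qquad F_\nu(x,y)=\cos y+\nu\cos x.
\]
The function $G_\nu$ is periodic, and $G_0=0$. The Suris map $K_\nu(x,y)=(x',y')$ of $\T\times\R$ is given by
\begin{equation}\label{eq:suris}
 \xi=x+y,\qquad y'=y-G_\nu'(\xi),\qquad x'=\xi+y'.
\end{equation}

\begin{lemma}[Embedding in a flow]\label{lem:suris}
The map $K_\nu$ preserves $F_\nu$. There are $\nu_0>0$ and a real-analytic function $\Lambda(F,\nu)$ near $[1/2,11/10]\times[0,\nu_0]$, with $\partial_F\Lambda>0$, such that
\[
 \cH_\nu=-\Lambda(F_\nu,\nu)
\]
is defined for $|y|\leq1$ and $K_\nu=\phi^1_{\cH_\nu}$ for $|y|\leq3/4$. Moreover, $\cH_0=y^2$ up to a constant.
\end{lemma}

\begin{proof}
With the notation of \eqref{eq:suris},
\[
 F_\nu(x,y)=\operatorname{Re}\big[e^{iy}(1+\nu e^{-i\xi})\big]
 =\operatorname{Re}\big[e^{iy'}(1+\nu e^{i\xi})\big]=F_\nu(x',y').
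\]
Since $K_\nu$ also preserves area, it commutes with the flow of $-F_\nu$, for which $\dot x=\sin y$.

For $0<w<1/2$ we have $K_\nu(-w,w)=(w,w)$. The flow of $-F_\nu$ joins these two points in time
\[
 \lambda=\int_{-1}^1
 \left[\frac{1-\big(\cos w-\nu(\cos ws-\cos w)\big)^2}{w^2}\right]^{-1/2}\dd s.
\]
The expression in brackets is entire in $(w^2,\nu,s)$ and equals $(\sin w/w)^2$ at $\nu=0$. Thus $\lambda$ is positive and analytic for $w^2\in[-1,2]$ and small $\nu$. On this orbit $F_\nu=(1+\nu)\cos w$, and this relation determines $w^2\in[-1,2]$ analytically for $F_\nu\in[1/2,11/10]$. Set $\partial_F\Lambda=\lambda$.

The maps $K_\nu$ and $\phi^1_{\cH_\nu}$ agree at $(-w,w)$ and hence along its orbit. These orbits cover an open set. Both maps are analytic on $|y|\leq3/4$ for small $\nu$, so they agree there. At $\nu=0$ we have $\lambda=2y/\sin y$, which gives the last assertion.
\end{proof}

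\subsection{The linearized equation near the separatrices}

Write $\nu=\theta^2$ and $\Pi=\T\times[-1/2,1/2]$. On $\Pi$, define
\begin{equation}\label{eq:q}
 q_\theta=\sin\frac y2\Big(\sin^2\frac y2-\theta^2\cos^2\frac x2\Big)
 =\frac12\sin\frac y2\,(1-\nu-F_\nu).
\end{equation}
This function vanishes on both separatrices and on the line through the fixed points. Let
\[
 \cA_\theta R=\int_0^1R\circ\phi^t_{\cH_\nu}\dd t.
\]
For a fixed integer $m\geq1$, call a smooth real function $P$ \emph{admissible} if
\begin{equation}\label{eq:admissible}
 P=\sum P_{a,l}e^{i(ax+ly)},\qquad a+l\ \text{even},\quad |l|<6m,\quad |a|>12m.
\end{equation}
These are the corrections that we will realize by smooth kicks.

\begin{lemma}[Linearized correction]\label{lem:linear}
For every $m\geq1$, there is $0<\theta_m\leq\sqrt{\nu_0}$ with the following property. For $0\leq\theta\leq\theta_m$ and real $W\in C^\infty(\Pi)$, there are a real trigonometric polynomial $R$ of degree at most $12m$ in each variable, an admissible $P$, and $U\in C^\infty(\Pi)$ such that
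\begin{equation}\label{eq:linear}
 W-\cA_\theta R+P=q_\theta^mU\quad\text{on }\Pi.
\end{equation}
The map $W\mapsto(R,P,U)$ is linear, continuous in $C^\infty$, and smooth in $\theta\in[0,\theta_m]$. If $\theta=0$ and $W$ is independent of $x$, then $P=0$ and $R,U$ are independent of $x$.
\end{lemma}

\begin{proof}
We work with complex functions and take real parts at the end.

\emph{Interpolation.} Let $\iota(x,y)=(x+\pi,y+\pi)$ on $\T^2$. Let $\mathcal E$ be the space of $\iota$-invariant functions $\sum_{l=0}^{6m-1}c_l(x)e^{ily}$ with smooth coefficients. Extend $W$ to $\Pi\cup\iota\Pi$ by invariance. For fixed $x$, the zeros of $q_\theta$ are
\[
 y=0,\qquad y=\pm2\arcsin\big(\theta\cos(x/2)\big).
\]
Together with the zeros of $q_\theta\circ\iota$ in $\iota\Pi$, they give six nodes, which may coincide. Count each $m$ times, and let $\cL_\theta W$ be the Hermite interpolant of $W(x,\cdot)$ at these nodes by a polynomial in $e^{iy}$ of degree less than $6m$.

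The quotient $(W(x,y)-W(x,y'))/(e^{iy}-e^{iy'})$ extends smoothly across $y=y'$, and so do its iterates. Newton's interpolation formula therefore shows that $\cL_\theta$ is continuous in $C^\infty$ and smooth in $\theta$, including where nodes coincide. By uniqueness, $\cL_\theta W\in\mathcal E$, and $\cL_\theta$ is the identity on $\mathcal E$. The remainder in Newton's formula is $q_\theta^m$ times a smooth function on $\Pi$, with the same dependence on $W$ and $\theta$. It thus suffices to solve
\begin{equation}\label{eq:interpolated}
 \cL_\theta(W-\cA_\theta R)+P=0.
\end{equation}

\emph{Low modes.} Let $\mathcal Q$ be the projection onto the Fourier modes $|a|\leq12m$ in $x$. The space $\mathcal Q\mathcal E$ is finite-dimensional. We claim that $\mathcal Q\cL_0\cA_0$ is injective on it. This operator preserves each mode in $x$, and
\[
 \cA_0\big(e^{iax}\rho(y)\big)=e^{iax}\rho(y)\int_0^1e^{2iaty}\dd t.
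\]
The last factor equals one at $y=0$. If the interpolant vanishes, then $\rho$ vanishes to order $3m$ at $0$, and by invariance also at $\pi$. Since $\rho$ has degree less than $6m$ in $e^{iy}$, it is zero. This proves the claim.

By continuity, $\mathcal Q\cL_\theta\cA_\theta$ is invertible on $\mathcal Q\mathcal E$ for $0\leq\theta\leq\theta_m$. Set
\[
 R=(\mathcal Q\cL_\theta\cA_\theta)^{-1}\mathcal Q\cL_\theta W,\qquad
 P=-\cL_\theta(W-\cA_\theta R).
\]
Then \eqref{eq:interpolated} holds, $P\in\mathcal E$, and $\mathcal QP=0$. Hence the real part of $P$ is admissible. The last assertion holds because all these operators preserve the modes in $x$ when $\theta=0$.
\end{proof}

\section{Smooth kicks}\label{sec:kicks}

In this section we realize the Suris map near many streamlines of a given shear at once. We then correct the period map to high order near all the separatrices.

\subsection{The perturbation}

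\begin{setup}[A twisting shear]\label{setup:shear}
Fix $k\geq1$ and $N=2k+2$. Let $r,b$ be given by Proposition~\ref{prop:closing} for $k+1$ and $N$. Choose
\begin{equation}\label{eq:parameters}
 m\geq r+2+3N/b,\qquad N_*=N+r+2,\qquad \theta_*=\min\{\theta_m,1/100\}.
\end{equation}
These numbers depend only on $k$. Let $\Omega$ be smooth on a compact interval $\cI$, with $\kappa=\Omega'$ nowhere zero, and write
\[
 S_t(x,I)=(x+t\Omega(I),I).
\]
Fix a compact interval $\cI_0\subset\operatorname{int}\cI$ and $\theta\in C_c^\infty(\operatorname{int}\cI_0)$, with $0\leq\theta\leq\theta_*$ and $\theta=\theta_*$ on the middle half of $\cI$. Put $\nu(I)=\theta(I)^2$.
\end{setup}

A \emph{correction} is a function $P(x,y,I)=O(h)$ that is admissible for each $I$ and vanishes for $I\notin\cI_0$. Fix a nonnegative $\beta\in C_c^\infty((-1,0))$ of integral one. For $|t|\leq1/h$, define
\begin{equation}\label{eq:G}
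 \cG(t,x,I)=\frac h{\kappa(I)}\Big[\beta\Big(t-\frac1h\Big)G_{\nu(I)}(x+y)
 +\sum_{a,l}\beta\Big(t-\frac l{ah}\Big)P_{a,l}(I)e^{i(ax+ly)}\Big],
\end{equation}
where $y=\Omega(I)/h$. Since $|l/a|<1/2$, the sum acts during $|t|\leq1/(2h)+1$, before the first term. The stream function of the perturbation is
\[
 \psi(t,\cdot)=\cG(t,\cdot)\circ S_{-t},
\]
extended in time with period $2/h$.

Let $\cU_t$ be the flow of $\cG$ starting at time $-1/h$. The flow of $(\Omega,0)+V_\psi$ from time $-1/h$ to time $t$ is
\begin{equation}\label{eq:interaction}
 S_t\circ\cU_t\circ S_{1/h}.
\end{equation}
Its period map is therefore conjugate, through $S_{1/h}$, to
\begin{equation}\label{eq:g}
 g=S_{2/h}\circ\cU_{1/h}.
\end{equation}

\begin{lemma}[Size of the kicks]\label{lem:size}
For every correction $P$, we have $\psi=O(h)$ in the variables $(t,x,I)$.
\end{lemma}

\begin{proof}
After composition with $S_{-t}$, the phases $x+y$ and $ax+ly$ become
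\[
 x-\Big(t-\frac1h\Big)\Omega(I),\qquad
 a\Big[x-\Big(t-\frac l{ah}\Big)\Omega(I)\Big].
\]
Each time difference is bounded by one on the support of the corresponding factor $\beta$. A derivative therefore costs at most $C(1+|a|)$, and the coefficients $P_{a,l}$ decay faster than every power of $|a|$.
\end{proof}

\subsection{Local period maps}

For $\sigma\in\cI_0$ and $|z|\leq4$, set
\[
 I=\sigma+\frac{hz}{\kappa(\sigma)},\qquad
 Y_\sigma(z)=\frac{\Omega(I)-\Omega(\sigma)}h=z+O(h).
\]
Let $g_\sigma$ be the map \eqref{eq:g} in the coordinates $(x,z)$, with $\Omega(I)/h$ replaced by $Y_\sigma(z)$ in both $\cG$ and $S_{2/h}$.

Call $\sigma_j\in\cI_0$ a \emph{resonance} if $\Omega(\sigma_j)=\pi jh$ with $j\in\mathbb Z$. The expression \eqref{eq:G} is unchanged when $\pi j$ is added to both $x$ and $y$. Consequently,
\begin{equation}\label{eq:chart}
 g=g_{\sigma_j}\quad\text{in the coordinates }(x-\pi j,z).
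\end{equation}
We call these coordinates \emph{chart $j$} and denote them again by $(x,z)$. We will solve the correction problem for every $\sigma$, resonant or not. This makes the correction smooth in $I$.

\begin{lemma}[Local expansions]\label{lem:local}
For every correction $P$, we have $g_\sigma=K_{\nu(\sigma)}+O(h)$ on $|z|\leq3$. If a correction $P'=O(h^i)$, $i\geq1$, is added to $P$, then $g_\sigma$ is replaced by $g_\sigma\circ\cT_{W'}$, where
\[
 W'=P'(x,z,\sigma)+O(h^{i+1}).
\]
\end{lemma}

\begin{proof}
In the coordinates $(x,z)$, the Hamiltonian is $\kappa(\sigma)\cG/h$, and $\kappa(\sigma)/\kappa(I)=1+O(h)$. The time integral of each $C^n$ norm of the sum in \eqref{eq:G} is $\lesssim h$. The flow $C_t$ of this part is therefore $\id+O(h)$. Up to $O(h)$, the first term then acts as the time-one map of $G_{\nu(\sigma)}(x+z)$, and $S_{2/h}$ acts as $(x,z)\mapsto(x+2z,z)$. Their composition is \eqref{eq:suris}.

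Let $A(t)$ be the additional Hamiltonian due to $P'$. Adding it composes $C_t$ on the right with the flow of $A(t)\circ C_t$. The time integral of this Hamiltonian is $P'(x,z,\sigma)+O(h^{i+1})$. Apply Subsection~\ref{sec:generating}(ii).
\end{proof}

\subsection{Correction near the separatrices}

\begin{proposition}[High-order correction]\label{prop:correction}
Under Setup~\ref{setup:shear} (a twisting shear), for small $h$ there are a correction $P$ and functions $R,U,W=O(h)$ of $(x,z,\sigma)$ such that, on $\Pi$,
\begin{equation}\label{eq:corrected}
 g_\sigma=\phi^1_{\cH_{\nu(\sigma)}+R}\circ\cT_W,\qquad
 W=q_{\theta(\sigma)}^mU+O(h^{N_*}).
\end{equation}
If $\operatorname{dist}(\sigma,\supp\theta)>Ch$, then $P(\cdot,\sigma)=0$ and $R,U,W$ are independent of $x$.
\end{proposition}

\begin{proof}
We prove the statement with $i$ in place of $N_*$, by induction on $i$, and omit the subscripts of $\cH$, $\cA$, and $q$. The function $R$ will be a trigonometric polynomial. The first identity in \eqref{eq:corrected} then defines $W$ on $|z|\leq3/5$, up to a function of $\sigma$. For $i=1$, take $P=R=U=0$ and use Lemmas~\ref{lem:suris} and~\ref{lem:local}.

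Suppose that $W=q^mU+W_i$ with $W_i=O(h^i)$. Apply Lemma~\ref{lem:linear} to $W_i$ for each $\sigma$. It gives $R',P',U'=O(h^i)$ with
\[
 W_i-\cA R'+P'=q^mU'.
\]
Where $\theta(\sigma)=0$ and $W_i$ is independent of $x$, we have $P'=0$, and $R',U'$ are independent of $x$. In particular, $P'$ is a correction.

We have $\phi^1_{\cH+R+R'}=\phi^1_{\cH+R}\circ\Psi$, where $\Psi$ is the time-one map of $R'\circ\phi^t_{\cH+R}$. The generating function of $\Psi$ is $\cA R'+O(h^{i+1})$. Replace $(P,R)$ by $(P+P',R+R')$. By Lemma~\ref{lem:local}, $\cT_W$ is replaced by $\Psi^{-1}\circ\cT_W\circ\cT_{W'}$, whose generating function is
\[
 W-\cA R'+P'+O(h^{i+1})=q^m(U+U')+O(h^{i+1}).
\]
Finally, $g_\sigma$ depends on $\theta$ and $P$ only within distance $Ch$ of $\sigma$, and it is a shear if both vanish there. The last assertion therefore persists with a larger constant.
\end{proof}

\section{Exact integrability and the islands}\label{sec:islands}

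We now remove the remaining error and obtain one step of the construction. Given a time-periodic flow and a decomposition of its period map, we call a connected open set an \emph{island} if it is invariant under an iterate of the period map and contains every annulus of the decomposition that it meets.

\begin{proposition}[A definite fraction of islands]\label{prop:islands}
Under Setup~\ref{setup:shear} (a twisting shear), for every sufficiently small $h$ there is a smooth divergence-free field $w=O_k(h)$ of period $2/h$, compactly supported in $\T\times\operatorname{int}\cI$, with the following properties.
\begin{enumerate}
\item The period map of $(\Omega,0)+w$ is integrable.
\item It has finitely many disjoint islands of total area at least $\theta_*|\T\times\cI|/20$.
\item At every time, each connected lift to $\R\times\cI$ of the image of one of these islands has width at most $10$ and height $\lesssim h$.
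\end{enumerate}
\end{proposition}

\begin{proof}
Take $P$ from Proposition~\ref{prop:correction}, and put $\tau=h^b$ and $\delta=\tau^{1/3}$. Until Step~4, norms are computed in the coordinates $(x,I/h)$. These differ from each chart by an affine map whose linear part and its inverse are bounded. A subscript $j$ denotes evaluation at the resonance $\sigma_j$; in particular, $F_j=F_{\nu_j}$ and $q_j=q_{\theta_j}$. Let $H_j=\cH_{\nu_j}+R_j$.

\smallskip
\noindent\emph{Step 1: the layers around the separatrices.}
In the strip $\Pi$ of each chart, replace $g$ by
\[
 g_1=\phi^1_{H_j}\circ\cT_{(1-\chi(q_j/\delta))W_j},
\]
and let $g_1=g$ elsewhere. Since $|q_j|\gtrsim1$ for $1/4\leq|z|\leq1/2$, the definitions match by \eqref{eq:chart} and \eqref{eq:corrected}. The choice \eqref{eq:parameters} gives
\[
 \|\chi(q_j/\delta)W_j\|_{C^{r+2}}
 \lesssim h\delta^{m-r-2}+h^{N_*}\delta^{-r-2}\lesssim h^N.
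\]
Thus $g_1$ is an area-preserving diffeomorphism, and
\begin{equation}\label{eq:g1}
 g^{-1}\circ g_1-\id=O_{r+1}(h^N),\qquad
 g_1=\phi^1_{H_j}\quad\text{on }\{|q_j|<\delta\}.
\end{equation}

Define $E_j$ on $|z|\leq1$ by $H_j=-\Lambda(E_j,\nu_j)$. Then $E_j=F_j+O(h)$. Let
\[
 \Sigma_j(s)=\big\{(x,z)\in\Pi:\ |E_j-(1-\nu_j)|\leq s\ \text{ or }\ E_j\geq1+\nu_j-s\big\}.
\]
On $\Sigma_j(2\tau)$ we have $\cos z\geq1-2\nu_j-3\tau$. This set therefore lies in $|z|<1/4$ and is invariant under the flow of $H_j$. At each of its points, either $|F_j-1+\nu_j|\leq3\tau$ or $1-\cos z\leq3\tau$. By \eqref{eq:q}, $|q_j|\leq2\sqrt\tau<\delta$ in both cases. Hence
\begin{equation}\label{eq:exact}
 g_1=\phi^1_{H_j}\quad\text{on }\Sigma_j(2\tau).
\end{equation}

\smallskip
\noindent\emph{Step 2: a global approximate integral.}
In chart $j$, the function $\cos(\Omega(I)/h)+\nu(I)\cos x$ of the original coordinates equals $(-1)^jF_j+O(h)$. Using a cutoff in $z$, modify it within $|z|\leq1$ so that it equals $(-1)^jE_j$ on $\Pi$. Call the resulting function $E$. Every point between the first and last resonances satisfies $|z|\leq2$ in some chart. There, Lemmas~\ref{lem:suris} and~\ref{lem:local} and \eqref{eq:g1} give
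\begin{equation}\label{eq:approximate}
 E=O(1),\qquad \nabla g_1=O_r(1),\qquad E\circ g_1-E=O_r(h).
\end{equation}

In the same region, $|\nabla E|\gtrsim\tau$ outside the interiors of the sets $\Sigma_j(\tau)$. Indeed, outside the strips $\Pi$ we have $|\sin z|\gtrsim1$. Inside $\Pi$, at such a point,
\[
 \frac\tau2\leq\min_\pm|F_j-(1\pm\nu_j)|
 \leq(1-\cos z)+\nu_j(1-|\cos x|)
 \leq|\sin z|+\nu_j|\sin x|.
\]
The right side is at most $2|\nabla F_j|$, and $h\ll\tau$.

\smallskip
\noindent\emph{Step 3: the complementary annuli.}
Each $\Sigma_j(\tau)$ is a compact surface bounded by regular level curves of $E_j$. On it $g_1$ is integrable, by \eqref{eq:exact} and Lemma~\ref{lem:autonomous}. It contains the level set $\{F_j=1-\nu_j\}$, so it separates the cylinder. At the first and last resonances, everything is independent of $x$ by Proposition~\ref{prop:correction}. Hence $g_1$ is a shear on the two end components of the complement of $\bigcup_j\Sigma_j(\tau)$.

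Let $B$ be the closure of any of the finitely many other components. It has bounded height, and $E$ is locally constant on $\partial B$ and has no critical point in $B$. Thus $B$ is an annulus and satisfies Setup~\ref{setup:annulus}. By \eqref{eq:exact}, $g_1$ preserves each level circle near $\partial B$, so $g_1(B)=B$. By \eqref{eq:approximate}, Proposition~\ref{prop:closing} applies on every $B$, with uniform constants.

We obtain an integrable map $g_2$ of the cylinder. It preserves each of the pieces just described, and we choose its decomposition within the interiors of these pieces. The map $\Psi=g^{-1}\circ g_2$ is the identity near the boundary of the cylinder, and
\[
 \Psi-\id=O_{k+1}(h^N).
\]

\smallskip
\noindent\emph{Step 4: the velocity.}
By Subsection~\ref{sec:generating}(iii), $\Psi$ is generated during $-1/h<t<-1/h+1$ by a divergence-free field $v=O_k(h^N)$. The function $\cG$ vanishes at these times. Set
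\[
 w=V_\psi+(S_t)_*v
\]
on $|t|\leq1/h$ and extend it periodically. In \eqref{eq:interaction}, this replaces $\cU_{1/h}$ by $\cU_{1/h}\circ\Psi$, and hence replaces $g$ by $g_2$. Passing from $I/h$ to $I$ costs at most $Ch^{-k}$ in $C^k$. The push-forward by $S_t$ costs at most $Ch^{-k-1}$. Since $N=2k+2$, Lemma~\ref{lem:size} gives $w=O_k(h)$ in $(t,x,I)$. After a translation in time, the period starts at zero. This proves (i).

\smallskip
\noindent\emph{Step 5: the islands.}
For each resonance with $\theta_j=\theta_*$, let
\[
 D_j=\{(x,z)\in\Pi:E_j>1-\nu_j+\tau\}.
\]
This set is invariant under $g_2$, and its boundary meets no annulus of the decomposition. Its finitely many components, mapped by $S_{-1/h}$, are islands.

On the rectangle $|x|\leq\pi/3$, $|z|\leq\theta_*$, we have $F_j\geq1$, so this rectangle lies in $D_j$. Consecutive resonances are at distance $\pi+O(h)$ in $z$. The area of $D_j$ is therefore at least $\theta_*/5$ times that of the band between them. Summing over the middle half of $\cI$ proves (ii).

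On $x=\pi$ we have $F_j\leq1-\nu_j$. Hence $D_j\subset(-\pi,\pi)\times(-1/4,1/4)$. In chart $j$, the flow $\cU_t$ moves points by less than $1/2$. For $|t|\leq1/h$, the shear $S_t$ changes the horizontal separation of two points by at most the difference of their values of $Y_{\sigma_j}$. Thus the width of $S_t\cU_t(D_j)$ is at most $2\pi+3$, and its height in $I$ is $\lesssim h$. Periodicity gives (iii).
\end{proof}

\section{The multiscale construction and proof of the main theorem}\label{sec:iteration}

The fraction trapped in Proposition~\ref{prop:islands} depends on $k$ but not on the shear. This allows us to iterate, however distorted the annuli become.

\subsection{Small islands in an arbitrary shear}

Let $c_k=\theta_*/80$, where $\theta_*$ is given by \eqref{eq:parameters}.

\begin{proposition}[The inductive step]\label{prop:step}
Let $\Omega$ be smooth on a bounded open interval $\cI$, and let $\cI'$ be its closed middle three quarters. For all $k\geq1$ and $\eta>0$, and every sufficiently large $T$, there is a smooth divergence-free field $w$ of period $T$, supported in $\T\times\cI'$, with $\|w\|_{C^k}\leq\eta$ and the following properties. The period map of $(\Omega,0)+w$ is integrable. It has finitely many disjoint islands of total area at least $c_k|\T\times\cI|$, whose images stay in $\T\times\cI'$ and have diameter at most $\eta$ at all times.
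\end{proposition}

\begin{proof}
Choose $\zeta\in C_c^\infty(\operatorname{int}\cI')$ with $\zeta'=1$ on the middle half of $\cI$. For all but countably many $s$, the set $\{\Omega'=-s\}$ is null. Choose such an $s$ with $\|s\zeta\|_{C^k}\leq\eta/2$, and put $\widetilde\Omega=\Omega+s\zeta$. The middle half of $\cI$ contains finitely many disjoint compact intervals, of total length at least $|\cI|/4$, on which $\widetilde\Omega'\neq0$.

Fix an integer $d\geq20/\eta$. On each of these intervals, apply Proposition~\ref{prop:islands} to $d\widetilde\Omega$ with $h=2/T$. Lift the resulting flow through the covering $(x,I)\mapsto(dx,I)$. The lifted velocity is a divergence-free perturbation of $(\widetilde\Omega,0)$ of size $O_k(h)$, and its period map is integrable. The components of the preimages of the islands are islands. They fill the same fraction of the area, and their images have diameter at most $10/d+Ch$. Outside the chosen intervals the flow is a shear. Take $T$ large.
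\end{proof}

\subsection{The iteration}

Choose a nondecreasing sequence $k_n\geq\max\{k,1\}$ that tends to infinity so slowly that
\begin{equation}\label{eq:divergent}
 \sum_{n\geq1}c_{k_n}=\infty.
\end{equation}
We construct velocities $u_n$ of period $T_n$, with flows $X^n_t$ and decompositions $\cB_n$ of $X^n_{T_n}$. Start with $u_1=u_*$ and $T_1=1$, using Lemma~\ref{lem:autonomous}.

At stage $n$, select finitely many annuli of $\cB_n$ so that the others have total area at most $2^{-n}$. For a common multiple $T$ of $T_n$, each selected annulus $B=\Phi(\T\times\cI)$ carries a smooth $\Omega$ with $X_T^n\circ\Phi=\Phi\circ S_T$. The charts
\[
 \Phi_t=X^n_t\circ\Phi\circ S_{-t}
\]
are area-preserving and have period $T$. In these charts the velocity $u_n$ is $(\Omega,0)$.

Apply Proposition~\ref{prop:step} in each selected annulus, with regularity $k_n$ and a common period $T_{n+1}\in T\mathbb N$. Define $u_{n+1}$ by adding the fields $(\Phi_t)_*w$ to $u_n$. At each time their supports are disjoint. The derivatives of $\Phi_t$ and of its inverse are bounded over $\T\times\cI'$, uniformly in $t$. By taking $\eta$ small, we can therefore arrange that
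\begin{equation}\label{eq:increment}
 \|u_{n+1}-u_n\|_{C^{k_n}(\R\times M)}\leq2^{-n}\eps
\end{equation}
and that the images of the new islands in $M$ have diameter at most $1/n$ at all times. Define $\cB_{n+1}$ by replacing each selected annulus with the annuli of its new decomposition. By construction,
\begin{equation}\label{eq:preserved}
 X_t^{n+1}(B)=X_t^n(B)\quad(B\in\cB_n),\qquad
 X_t^{n+1}=X_t^n\quad\text{outside }\bigcup_{B\in\cB_n}B.
\end{equation}

\subsection{Passage to the limit}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:cells}]
By \eqref{eq:increment}, $u_n$ converges uniformly with all derivatives to a divergence-free field $u$ that satisfies \eqref{eq:small} and equals $u_*$ on $\partial M$. For each $t$, the maps $X^n_t$ and their inverses converge uniformly to $X_t$ and $X_t^{-1}$.

\emph{The islands persist.} Let $D$ be an island created at stage $n$. Every later annulus is contained in $D$ or disjoint from it. By \eqref{eq:preserved}, $X_t^{n'}(D)=X_t^{n+1}(D)$ for all $n'>n$. Since the maps preserve area, the indicator functions of these sets converge in $L^2$ to that of $X_t(D)$. Thus $X_t(D)$ is periodic in $t$ up to null sets, and its diameter is at most $1/n$. Likewise, a point outside the annuli of $\cB_n$ has the same trajectory under $u$ as under $u_n$.

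\emph{The cells exhaust the area.} Fix $\eta>0$ and $n_0\geq1/\eta$. For $n\geq n_0$, let $\mu_n$ be the total area of those annuli of $\cB_n$ that lie in no island created at stages $n_0,\dots,n-1$. The islands created at stage $n$ cover at least $c_{k_n}(\mu_n-2^{-n})$ of this area. Hence
\[
 \mu_{n+1}\leq(1-c_{k_n})\mu_n+2^{-n},
\]
and $\mu_n\to0$ by \eqref{eq:divergent}. Choose $n$ with $\mu_n\leq\eta/2$.

Any two islands from stages $n_0,\dots,n-1$ are nested or disjoint. Take the maximal ones as cells. Almost every point outside these cells and the annuli of $\cB_n$ is periodic for $X^n_{T_n}$. After discarding a set of area at most $\eta/2$, we may assume that these points have a common period. By uniform continuity of $X^n$ over this period, they can be divided into finitely many cells whose images have diameter at most $\eta$. All the periods are multiples of $T_1$, so they have a common multiple. This proves the assertion of Theorem~\ref{thm:cells}.

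\emph{Precompactness.} For any constants $a_i$, the function $\sum_ia_i\mathbf 1_{X_t(D_i)}$ is a time-periodic solution of \eqref{eq:transport}. As $\eta\to0$, the initial values of these solutions approximate every continuous function in $L^2$, so they are dense in $L^2$. The evolution is an isometry, and a periodic solution has a compact orbit. This proves Theorem~\ref{thm:main}(i).

Finally, outside a set of area at most $\eta$, each $X_t$ is within $\eta$ of a map that is constant on every cell. Such maps form a compact family. Hence $\{X_t\}$ is totally bounded for convergence in measure, which proves (ii).
\end{proof}

\section{A decaying perturbation}\label{sec:decay}

We prove Theorem~\ref{thm:decay} by sorting the particles into thinner and thinner horizontal layers. The tool is an echo produced by one weak kick, as in \cite{GOM67}.

In this section $S_t(x,y)=(x+ty,y)$, and $A=\T\times(a,b)$ is a strip. Call a measure-preserving bijection of $A$ \emph{attainable} if, for all $k$ and $\eta>0$, it is $\eta$-close in measure to the time-$T$ map of $u_*+w$, for some $T\geq1$ and some divergence-free $w\in C_c^\infty((0,T)\times A)$ with $\|w\|_{C^k}\leq\eta$.

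\begin{lemma}[Approximate controllability]\label{lem:control}
Every measure-preserving bijection of $A$ is attainable.
\end{lemma}

\begin{proof}
By Lusin's theorem, composition of measure-preserving maps is continuous for convergence in measure. Also, if a field $v(t)$ generates a map $L$ during $0<t<1$, then $u_*+(S_t)_*v$ generates $S_1\circ L$, and $\|(S_t)_*v\|_{C^k}\lesssim\|v\|_{C^k}$.

We first show that $S_{-1}$ is attainable. Choose $G\in C^\infty(\T)$ with $G(x)=x^2$ for $|x|\leq\pi-\eta$, and $\zeta\in C_c^\infty((a,b))$ equal to one on $[a+\eta,b-\eta]$. For large $T$, let $L$ be the time-one map of $\zeta(y)G(x)/T$. Outside a set of area $\lesssim\eta$, it is given by $L(x,y)=(x,y-2x/T)$, where $|x|<\pi$. Consequently,
\[
 S_T\circ L\circ S_T(x,y)=(-x,y'),\qquad |y'-y|\leq2\pi/T,
\]
outside a set of area $\lesssim\eta$. Thus $S_T\circ L\circ S_{2T}\circ L\circ S_{T-1}$ approximates $S_{-1}$. It is generated by a perturbation whose $C^k$ norm tends to zero as $T\to\infty$ with $\eta$ fixed.

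Next let $\phi$ be the endpoint of a compactly supported Hamiltonian isotopy. Write $\phi=\phi_n\circ\dots\circ\phi_1$, where each $\phi_i$ is generated in unit time by a field of $C^k$ norm $\lesssim1/n$. Since $\phi_i=S_{-1}\circ(S_1\circ\phi_i)$, the map $\phi$ is attainable. Finally, cut $A$ open to a rectangle. Every measure-preserving map of a rectangle is a limit in measure of such maps $\phi$ \cite{BG03}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decay}]
Let $\mathcal P_n$ be the partition of $M$ into $4^n$ congruent rectangles. We construct times $t_n\to\infty$ and successively finer finite partitions $\mathcal S_n$ of $M$ into horizontal strips. Start with $t_1=0$ and $\mathcal S_1=\{M\}$.

Divide each $A\in\mathcal S_n$ into strips $A_Q$, $Q\in\mathcal P_n$, of areas $|A\cap X_{t_n}(Q)|$. These strips form $\mathcal S_{n+1}$. Treat the strips $A$ one after another. In each, use Lemma~\ref{lem:control} to move the particles that started in $Q$ into $A_Q$, for all $Q$, up to an arbitrarily small area. Use perturbations of $C^{k+n}$ norm at most $2^{-n}\eps$. While one strip is treated, the flow in the others is a shear and preserves their subdivisions. Let $t_{n+1}$ be the final time, and put $L_Q=\bigcup_AA_Q$.

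All later stages preserve the strips of $\mathcal S_{n+1}$. We can therefore arrange that
\[
 \sum_{Q\in\mathcal P_n}|X_t(Q)\mathbin\triangle L_Q|\leq2^{-n}
 \qquad\text{for all }t\geq t_{n+1}.
\]
Let $f_0$ be continuous, and choose a point $x_Q$ in each $Q$. Then
\[
 \sup_{t\geq t_{n+1}}\Big\|f(t)-\sum_{Q\in\mathcal P_n}f_0(x_Q)\mathbf 1_{L_Q}\Big\|_{L^2}\longrightarrow0
 \qquad\text{as }n\to\infty.
\]
Thus $f(t)$ converges in $L^2$ to a function of $x_2$. By density, the same holds for every $f_0\in L^2$. The perturbation tends to zero with all derivatives, and it vanishes near $t=0$. For $t<0$, define $u(t,x_1,x_2)=(u_1,-u_2)(-t,-x_1,x_2)$. This reflection preserves $u_*$ and gives the same conclusions as $t\to-\infty$.
\end{proof}

\end{document}
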